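\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\PP{\mathbb P}
\newcommand\oo{\mathcal O}
\newcommand\cc{\mathcal C}
\newcommand\mm{\mathcal M}
\newcommand\kk{\mathbf k}
\newcommand\OG{\mathbf O}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}
\title{Cokernel sheaves and elementary transformations\\ of quadric bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two quadric surface bundles over $\PP^2$ with non-empty discriminants have the same cokernel if and only if they are joined by a single elementary transformation. This can be chosen to be the blow-up of a smooth curve, followed by an Atiyah flop and a blow-down to a smooth curve. The discriminant need not be smooth. The same holds in all higher relative dimensions and over $\PP^3$. Over $\PP^n$ it holds outside codimension four, and this is optimal. As an application, we classify quadric surface bundles over $\PP^2$ up to an elementary transformation.
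\end{abstract}
\maketitle

\section{Introduction}

By a \emph{quadric bundle} over a smooth variety $B$ we mean a smooth variety $Q\subset\PP(E)$, flat over $B$, cut out by a generically non-degenerate quadratic form $q\colon E\to L$. Here $E$ is a vector bundle of rank $r\geq3$ and $L$ is a line bundle. For $r=4$ we speak of a \emph{quadric surface bundle}. From \cite{AM} to \cite{HPT}, these varieties have been a testing ground for rationality questions. One would like to know when two of them are birational, and by which maps.

The polar form of $q$ gives an exact sequence
\begin{equation}\label{res}
0\to E\to E^\vee\otimes L\to\cc\to0 .
\end{equation}
We call $\cc$ the \emph{cokernel sheaf} and its support $D$ the \emph{discriminant}. The bundle $Q\to B$ determines $(E,L,q)$ up to isomorphism and twists $(E\otimes M,L\otimes M^2)$, see \cite{BKK,Ku1}. The class of $\cc$ up to twist is the \emph{cokernel} of $Q$.

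Bini, G.~Kapustka and M.~Kapustka \cite[Theorem 1.1]{BKK} proved that two quadric surface bundles over $\PP^2$ with the same cokernel, supported on a smooth curve, have isomorphic generic fibers. The converse is false (Remark \ref{converse}). Kuznetsov \cite[Theorem 1.3, Corollary 1.5]{Ku1} extended their theorem to $\PP^n$, to all ranks and to all discriminants. He showed that the cokernel with its self-duality, together with certain Witt invariants, determines the bundle up to \emph{hyperbolic equivalence}, that is, up to chains of quadric reductions and their inverses. Such chains pass through varieties of larger dimension, a drawback noted in \cite[\S1.1]{Ku2}. They do not describe the resulting birational map.

In this paper we show that no chain and no increase of dimension are needed. Let $\Gamma\subset B$ be a smooth divisor with no component in $D$. Let $\Gamma_N\subset Q$ be a section over $\Gamma$ which avoids the singular points of the fibers. These data define a new quadric bundle $Q_N$, the \emph{elementary transform} of $Q$, which agrees with $Q$ over $B\setminus\Gamma$ (Section \ref{elem}). We allow $\Gamma=\emptyset$. If the preimage $Q_\Gamma$ of $\Gamma$ is smooth, the transformation factors as
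\begin{equation}\label{link}
Q\longleftarrow X\dashrightarrow X'\longrightarrow Q_N .
\end{equation}
Here $X$ is the blow-up of $\Gamma_N$, the middle map is the Atiyah flop of the lines of the fibers which meet $\Gamma_N$, and the last map blows down the strict transform of $Q_\Gamma$ to a section over $\Gamma$.

\begin{thm}\label{main}
Let $Q$ and $Q'$ be quadric bundles of the same relative dimension $\geq2$ over $\PP^n$, $n\geq2$, with non-empty discriminants.
\begin{enumerate}
\item Let $n\leq3$. Then $Q$ and $Q'$ have the same cokernel if and only if $Q'$ is isomorphic over $\PP^n$ to an elementary transform of $Q$. In that case $\Gamma$ can be chosen to miss any given finite set, and so that $Q_\Gamma$ is smooth. Thus $Q$ and $Q'$ are joined by one link \eqref{link}.
\item For any $n$, the bundles have the same cokernel if and only if $Q'$ is isomorphic to an elementary transform of $Q$ over the complement of a closed subset of codimension $\geq4$.
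\end{enumerate}
\end{thm}

We prove Theorem \ref{main} in three steps. First, we glue the two forms along their common cokernel to a unimodular form $U$, as one does for integral lattices \cite{Ni}. By the work of Balmer and Walter \cite{BW}, $U$ is Witt trivial outside codimension four. Second, we prove that a Witt trivial form has Lagrangian subbundles in general position, without any stabilization (Theorem \ref{moving}). This is the main point. Third, we show that a general Lagrangian of $U$ is the graph of an elementary transformation.

Elementary transforms are a geometric version of Kneser's neighboring lattices \cite{Kn}. The closest results we know of concern other structure groups. Maruyama \cite{Ma} obtained projective bundles over smooth varieties of dimension $\leq3$ from the trivial one by one elementary transformation. Artin and de Jong \cite{AdJ} studied the analogue for Azumaya algebras on surfaces. For the even Clifford algebra of a quadric surface bundle, that approach gives a curve on the discriminant double cover which need not be the preimage of a plane curve. So it does not produce \eqref{link}.

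Our method works over any smooth projective base.

\begin{thm}\label{general}
Let $B$ be a smooth projective variety. Let $q,q'$ be $L$-valued forms of the same rank $r\geq4$ which define quadric bundles over $B$. The following are equivalent.
\begin{enumerate}
\item The cokernel sheaves are isomorphic, and $q,q'$ are isometric at the generic point of $B$.
\item Outside a closed subset of codimension $\geq4$, the form $q'$ is isometric to an elementary transform of $q$.
\end{enumerate}
If $B$ is stably rational, the second condition in \emph{(1)} follows from the first.
\end{thm}

Hyperbolic equivalent forms of the same rank satisfy (1) after a twist and a rescaling \cite[Proposition 1.1]{Ku1}. Hence, for $\dim B\leq3$, any chain of hyperbolic reductions and extensions between two such bundles can be replaced by one elementary transformation. The number $4$ cannot be increased.

\begin{prop}\label{sharp}
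\begin{enumerate}
\item For every $n\geq4$, Theorem \ref{main}(2) is false with $5$ in place of $4$. Over $\PP^4_{\mathbb C}$ there is a counterexample consisting of quadric surface bundles.
\item Over $\Gr(2,4)$ there are two quadric surface bundles which satisfy Theorem \ref{general}(1) but are not joined by any chain of everywhere defined elementary transformations.
\end{enumerate}
\end{prop}

We do not know whether chains suffice for quadric surface bundles over $\PP^n$ with $n\geq4$, and we give no bound on the degree of $\Gamma$.

Finally, we apply Theorem \ref{main} to the classification over the plane, in all degrees. Nodal curves are allowed to be smooth or reducible.

\begin{cor}\label{class}
The cokernel gives a bijection between the following two sets:
\begin{itemize}
\item quadric surface bundles over $\PP^2$ with non-empty discriminant, up to one elementary transformation;
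\item pairs $(D,\mm)$, where $D$ is a nodal plane curve of even degree and $\mm$ is a line bundle on its normalization $\widetilde D$, taken up to twist by $\oo(1)$, with $\mm^2\simeq\omega_{\widetilde D}(m)$ for some $m\in\mathbb Z$.
\end{itemize}
\end{cor}

The ground field $\kk$ is algebraically closed of characteristic $\neq2$. From now on $B$ is a smooth connected quasi-projective variety of dimension $n$ with function field $K$, and $\PP(E)$ is the bundle of lines in $E$.

\section{Elementary transformations of quadric bundles}\label{elem}

All forms $q\colon E\to L$ on $B$ are generically non-degenerate. Put $\beta(x,y)=q(x+y)-q(x)-q(y)$. We identify $E^*=E^\vee\otimes L$ with the dual lattice $\{x\in E_K:\beta(x,E)\subset L\}$. The form is \emph{unimodular} if $E=E^*$. In general, $\beta$ induces a symmetric pairing $\bar\beta$ on $\cc=E^*/E$ with values in $L_K/L$, and this gives an isomorphism
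\begin{equation}\label{dual}
\cc\simeq\mathcal Hom(\cc,L_K/L)=\mathcal Ext^1(\cc,L).
\end{equation}
An \emph{isometry} of cokernel sheaves is an isomorphism which preserves these pairings. By \eqref{res}, the associated points of $\cc$ are the generic points of $D$. We write $R_s\subset E_s$ for the radical of $q$ at a closed point $s$.

Let $\Gamma$ be a smooth divisor with no component in $D$. Let $N\subset E|_\Gamma$ be an isotropic line subbundle which is \emph{regular}, meaning that $N_s\not\subset R_s$ for all $s\in\Gamma$. Set $\Gamma_N=\PP(N)$.

Near a point of $\Gamma$, trivialize $L$ and choose an equation $t$ of $\Gamma$. Lift a generator of $N$ to a section $e$ of $E$, and choose $f$ with $\beta(e,f)=1$. After replacing $e$ by $e-q(e)f$ and rescaling $f$, we may assume that $t^2$ divides $q(e)$. The plane $\langle e,f\rangle$ is unimodular near our point, so $E=\langle e,f\rangle\perp G$ and
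\[
q(xe+yf+z)=a_1t^2x^2+xy+a_2y^2+g(z),\qquad g=q|_G .
\]
Define $E_N\subset E_K$ to be $E$ outside $\Gamma$, and near our point put
\[
E_N=\langle e/t,\,tf\rangle\perp G .
\]

This is independent of the choices. Indeed, $E_N=E_0+\oo\cdot e/t$, where $E_0=\langle e,tf\rangle\perp G$ is the kernel of $E\to N^\vee\otimes L$. Any other lift is $ue+tw$ with $u$ a unit, and $t^2$ divides $q(ue+tw)$ only if $w\in E_0$. The form $q$ is $L$-valued on the vector bundle $E_N$. We call $(E_N,q)$, and its zero locus $Q_N$, the \emph{elementary transform} along $N$. We have exact sequences
\begin{equation}\label{two}
0\to E_0\to E\to N^\vee\otimes L\to0,\qquad 0\to E_0\to E_N\to N(\Gamma)\to0 .
\end{equation}
The construction is symmetric: $E$ is the transform of $E_N$ along the line bundle spanned by $tf$. If $Q$ is a quadric bundle, so is $Q_N$. Indeed, near $\Gamma$ the singular points of the fibers of both lie in $x=y=0$, and both equations are $g(z)$ modulo $(x,y)^2$.

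\begin{lem}\label{invariance}
Suppose that $q'$ is isometric to an elementary transform of $q$ outside a closed subset $Z$ of codimension $\geq3$. Then the cokernel sheaves of $q$ and $q'$ are isomorphic on $B$.
\end{lem}
\begin{proof}
Outside $Z\cup\Gamma$ the two sheaves coincide. Near a point of $\Gamma$ both are identified with $G^*/G$, so this identification extends locally. The extension is unique, because $\Gamma$ contains no associated point. We obtain an isomorphism on $B\setminus Z$. By \eqref{res}, both sheaves have depth $\geq2$ along $Z$, so the isomorphism extends to $B$.
\end{proof}

The next lemma is Kneser's description of neighbors.

\begin{lem}\label{kneser}
Let $E,E'$ be unimodular lattices in the same quadratic space, over a discrete valuation ring with uniformizer $t$. Suppose that $E'/(E\cap E')$ has length one, and let $v\in E'\setminus E$. Then $tv$ spans an isotropic line $N\subset E/tE$, and $E'=E_N$.
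\end{lem}
\begin{proof}
The vector $e=tv$ lies in $E\setminus tE$, and $t^2$ divides $q(e)$. For $x\in E\cap E'$ we have $\beta(x,e)=t\beta(x,v)$, so $x\in E_0$. Since $E'$ is generated by $E\cap E'$ and $v$, we get $E'\subset E_N$. Both lattices are unimodular, hence equal.
\end{proof}

\begin{prop}\label{flop}
If $Q$ is a quadric bundle and $Q_\Gamma$ is smooth, then $Q\dashrightarrow Q_N$ factors as in \eqref{link}.
\end{prop}
\begin{proof}
On $F=E+E_N$ the form $q$ has values in $L(\Gamma)$. Writing sections of $F$ as $u\,e/t+yf+z$, its zero locus $Y\subset\PP(F)$ is given by
\[
uy+tw=0,\qquad w=a_1u^2+a_2y^2+g(z).
\]
Over $\Gamma$ it is the union of $\Pi=\{t=u=0\}$ and $\Pi'=\{t=y=0\}$. The map $Q\dashrightarrow Y$ is $(tx:y:z)$, with base scheme $\Gamma_N$. Its inverse is $(u:ty:tz)$, with base scheme $\Pi$. Hence its graph is $X=\Bl_{\Gamma_N}Q=\Bl_\Pi Y$. By symmetry, $X'=\Bl_{\Pi'}Y$ is the blow-up of $Q_N$ in a section over $\Gamma$. The exceptional divisor of the latter corresponds to $\Pi$, that is, to $Q_\Gamma$.

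The singular locus of $Y$ is $\Sigma=\{t=u=y=g=0\}$. It parametrizes the lines of the fibers through $\Gamma_N$. A singular point of $\Sigma$ would give a singular point of $Q_\Gamma$ with $x=y=0$. Hence $u,y,t,w$ are part of a system of local coordinates along $\Sigma$. So $Y$ has a family of three-dimensional nodes along $\Sigma$, and the blow-ups of $(t,u)$ and $(t,y)$ are its two small resolutions.
\end{proof}

\section{Lagrangian subbundles in general position}

Let $U$ be a unimodular $L$-valued form of rank $2r\geq4$ on $B$. A \emph{Lagrangian} is an isotropic subbundle of rank $r$. The form $U$ is \emph{Witt trivial} if there is a unimodular form $M$ such that both $M$ and $U\perp M$ have Lagrangians.

Let $\OG(U)\to B$ be the smooth projective scheme of Lagrangian subspaces of the fibers, of both families. The tangent space to a fiber at $\Lambda$ is $\bigwedge^2\Lambda^\vee$, and the Lie algebra of the orthogonal group surjects onto it. The Lagrangians containing a given isotropic line have codimension $r-1$. Those containing a given isotropic plane have codimension $2r-3$.

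For a smooth $B$-scheme $X$ and a closed point $s\in B$, let $J_s(X)$ be the variety of sections of $X$ over $s^{(1)}=\operatorname{Spec}\oo_{B,s}/\mathfrak m_s^2$. It is an affine bundle over $X_s$. By the infinitesimal criterion, $J_s$ takes smooth morphisms to smooth morphisms.

A \emph{moving family of sections} of $X$ consists of an affine space $T$, an open set $V\subset B\times T$ and a $B$-morphism $V\to X$ such that the induced map $V_s\to J_s(X)$ is smooth for every $s$. We say that it is \emph{defined outside codimension $c$} if $\codim(T\setminus V_s)\geq c$ for every $s$. We shall use the following immediate consequence of the definition.
\begin{enumerate}
\item[$(*)$] Let $X^\circ\subset X$ be open, with complement of codimension $\geq c$ in every fiber, and let $X^\circ\to X'$ be a smooth $B$-morphism. If $X$ has a moving family defined outside codimension $c$, so does $X'$.
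\end{enumerate}

\begin{thm}\label{moving}
If $U$ is Witt trivial, then $\OG(U)$ has a moving family of sections defined outside codimension $r$. In particular, if $r>\dim B$, then $U$ itself has a Lagrangian.
\end{thm}

\subsection{The proof of Theorem \ref{moving}}
The last assertion follows from the first by taking a general point of $T$. To construct the family, we repeatedly modify a Lagrangian along a general hyperplane.

\subsubsection{\bf Step 1. Chains of Lagrangians in one fiber}
Fix a non-degenerate quadratic space of dimension $2r$, with variety of Lagrangians $\OG$ and orthogonal Lie algebra $\mathfrak o$. A hyperplane $H$ of a Lagrangian lies in exactly one other Lagrangian, because $H^\perp/H$ is a hyperbolic plane. We call the two Lagrangians \emph{adjacent}. This construction works in families, and both projections from the variety of adjacent pairs to $\OG$ are $\PP^{r-1}$-bundles.

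Let $\mathbf C_j$ be the $j$-fold fiber product which parametrizes chains $(\Lambda_0,\dots,\Lambda_j)$ with consecutive members adjacent. Call a chain \emph{free} if the map $(\Lambda_0,\Lambda_j)\colon\mathbf C_j\to\OG\times\OG$ has surjective differential at it.

\emph{A chain with a free segment $(\Lambda_a,\dots,\Lambda_b)$ is free.} Given tangent vectors at $\Lambda_0$ and $\Lambda_j$, choose $\xi,\xi'\in\mathfrak o$ inducing them. Move $(\Lambda_0,\dots,\Lambda_a)$ by $\xi$ and $(\Lambda_b,\dots,\Lambda_j)$ by $\xi'$. The middle can be filled in, since it is free.

\emph{Every $\Lambda$ starts a free chain of length $2r$.} Choose a hyperbolic basis $e_1,\dots,e_r,f_1,\dots,f_r$ with $\Lambda=\langle e_1,\dots,e_r\rangle$. Let $\Lambda^i$ be obtained from $\Lambda$ by replacing $e_i$ with $f_i$, and consider
\[
(\Lambda,\Lambda^1,\Lambda,\Lambda^2,\dots,\Lambda,\Lambda^r,\Lambda).
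\]
For $l\neq i$, replace $e_i,e_l$ in $\Lambda$ by $e_i+\varepsilon f_l$ and $e_l-\varepsilon f_i$. This gives a family of Lagrangians adjacent to $\Lambda^i$, with tangent vector $e_i^\vee\wedge e_l^\vee$. Keep the chain fixed up to $\Lambda^i$, and move the rest by an element of $\mathfrak o$ inducing this tangent vector at $\Lambda$. The last member is again $\Lambda$, so it moves by $e_i^\vee\wedge e_l^\vee$. Hence the image of the differential contains $0\oplus\bigwedge^2\Lambda^\vee$. Since $\mathfrak o$ moves the first member arbitrarily, the chain is free.

The chains of length $2r$ with a given first member form an irreducible variety, so the non-free ones have codimension $\geq1$ in it. Cut a chain of length $2r^2$ into $r$ segments of length $2r$. If the chain is not free, none of the segments is. Counting dimensions one segment at a time, we conclude: \emph{among the chains of length $2r^2$ with a given first member, the non-free ones have codimension $\geq r$.}

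\subsubsection{\bf Step 2. The case where $U$ has a Lagrangian $\Lambda_0$}
Let $X_j\to B$ be the scheme of chains of length $j$ starting at $\Lambda_0$. Thus $X_0=B$, and $X_{j+1}$ is the projective bundle $\PP(\Lambda_j^\vee)$ over $X_j$. We construct by induction a moving family $B\times T_j\supset V_j\to X_j$ defined outside codimension $r$. For $j=0$ we take $T_0$ to be a point.

Let $\mathcal F$ be the pullback of $\Lambda_j^\vee$ to the quasi-projective variety $V_j$. After twisting $\mathcal F$ by a sufficiently ample line bundle, we find a finite-dimensional space $W$ of sections which surjects onto $\mathcal F/\mathfrak m_v^2\mathcal F$ for every closed point $v$. Put
\[
T_{j+1}=T_j\times W,\qquad V_{j+1}=\{(v,w)\in V_j\times W: w(v)\neq0\},
\]
and map $(v,w)$ to the point $[w(v)]$ of $X_{j+1}$. As $\mathcal F$ has rank $r$, the condition on the codimension is preserved. The map on jets factors as
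\[
(V_{j+1})_s\to(V_j)_s\times_{J_s(X_j)}J_s(X_{j+1})\to J_s(X_{j+1}).
\]
The second arrow is smooth by induction. The first is a morphism of smooth $(V_j)_s$-schemes. On the fiber over $\tau$, it is the linear surjection $W\to H^0(s^{(1)}\times\{\tau\},\mathcal F)$, followed by the smooth map sending a nowhere vanishing section to the line subbundle it spans. So the first arrow is smooth too.

Now take $j=2r^2$. By the fiberwise criterion, the map $X_j\to\OG(U)$ given by the last member is smooth at the free chains. We conclude by Step 1 and $(*)$.

\subsubsection{\bf Step 3. Removing the stabilization}
Suppose that $U\perp M$ has a Lagrangian and that $P\subset M$ is a Lagrangian of rank $m\geq1$. Step 2 applies to $X=\OG(U\perp M)$. Let $X^\circ$ consist of the Lagrangians $\widetilde\Lambda$ with $\widetilde\Lambda\cap P=0$. In each fiber its complement has codimension at least
\[
(r+m-1)-(m-1)=r .
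\]
For $\widetilde\Lambda\in X^\circ$, the space $\widetilde\Lambda\cap P^\perp$ has dimension $r$ and maps isomorphically onto a Lagrangian of $P^\perp/P=U$. This defines a morphism $X^\circ\to\OG(U)$. On the fiber over $s$ it is equivariant under the orthogonal group of $U_s$, so its differential is surjective. It is therefore smooth, and $(*)$ finishes the proof.\qed

\section{Quadric bundles with the same cokernel}

We deduce Theorems \ref{main} and \ref{general} from a statement which also covers singular total spaces. Let $B_\rho\subset B$ be the locus where $q$ has rank exactly $\rho$, and set
\[
\kappa(q)=\min\Bigl(4,\ \min_{B_\rho\neq\emptyset}(\rho+\codim B_\rho)\Bigr).
\]
Taking $\rho=r$ shows that $\kappa(q)\leq r$. For $v\in R_s$, let $d_sq(v)\in T_s^\vee B$ be the differential at $s$ of $q(\tilde v)$, where $\tilde v$ is any local extension of $v$ and $L$ is trivialized near $s$. The zero locus $Q$ of $q$ is smooth at $[v]$ exactly when $d_sq(v)\neq0$.

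\begin{lem}\label{strata}
If $q$ defines a quadric bundle, then $\codim B_{r-c}\geq c$ for all $c$. Hence $\kappa(q)=\min(4,r)$.
\end{lem}
\begin{proof}
Near $s\in B_{r-c}$ write $q=q_1\perp q_2$, where $q_1$ is unimodular and $q_2$ is a form in $c$ variables which vanishes at $s$. Then $B_{r-c}$ is cut out by the coefficients of $q_2$. Suppose that their differentials at $s$ span a space of dimension $a$. The map $d_sq$ is then given by $a$ quadrics with no common zero on $\PP(R_s)=\PP^{c-1}$. So $a\geq c$.
\end{proof}

\begin{thm}\label{technical}
Let $(E,q)$ and $(E',q')$ be $L$-valued forms of rank $r\geq3$ on $B$. Suppose that their cokernel sheaves are isometric and that $q_K\simeq q'_K$. Then there is a closed set $Z$ of codimension $\geq\kappa(q)$ such that, over $B\setminus Z$, the form $q'$ is isometric to an elementary transform of $q$.

The divisor $\Gamma\subset B\setminus Z$ can be chosen to miss a given finite set. If $q$ defines a quadric bundle $Q$, we can also require $Q_\Gamma$ to be smooth.
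\end{thm}

\subsection{The proof of Theorem \ref{technical}}

\subsubsection{\bf Step 0. Gluing the two forms}
Let $\phi\colon\cc\to\cc'$ be an isometry. Following the construction for lattices in \cite{Ni}, put
\[
U=\{(x,y)\in E^*\oplus E'^*:\phi(\bar x)=\bar y\},
\]
with the form $q(x)-q'(y)$. It has values in $L$, because $\phi$ is an isometry and $2$ is invertible. The projections give exact sequences
\[
0\to E'\to U\xrightarrow{p}E^*\to0,\qquad 0\to E\to U\xrightarrow{p'}E'^*\to0 .
\]
So $U$ is a vector bundle of rank $2r$, and $E,E'$ are subbundles of it.

Since $U\supset E\oplus E'$, we have $U^*\subset E^*\oplus E'^*$. A pair $(x,y)$ lies in $U^*$ exactly when $\phi(\bar x)-\bar y$ is orthogonal to all of $\cc'$. By \eqref{dual}, this means that $(x,y)\in U$. Thus $U$ is unimodular. In every fiber $U_s$ we therefore have
\begin{equation}\label{perp}
E'_s=E_s^\perp,\qquad R_s=E_s\cap E'_s .
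\end{equation}

\subsubsection{\bf Step 1. Witt triviality outside codimension four}
The form $U_K=q_K\perp(-q'_K)$ is hyperbolic. Let $\mathcal D$ be the bounded derived category of vector bundles on $B$, with the duality given by $L$. Let $\mathcal D^j$ consist of the complexes whose homology is supported in codimension $\geq j$.

By \cite[\S\S6--7]{BW}, the Witt group $W^i(\mathcal D^j/\mathcal D^{j+1})$ vanishes unless $i\equiv j\pmod4$, and $W^0(\mathcal D/\mathcal D^1)\simeq W(K)$. Apply the localization sequences of \cite{Ba},
\[
W^0(\mathcal D^{j+1})\to W^0(\mathcal D^j)\to W^0(\mathcal D^j/\mathcal D^{j+1}),\qquad j=0,1,2,3.
\]
They show that the class of $U$ comes from $W^0(\mathcal D^4)$. It therefore vanishes outside a closed set $Z_0$ of codimension $\geq4$. By \cite{Ba} again, $W^0$ of the derived category is the usual Witt group. So $U$ is Witt trivial on $B\setminus Z_0$. We include $Z_0$ in $Z$ and replace $B$ by $B\setminus Z_0$.

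\subsubsection{\bf Step 2. The position of a Lagrangian with respect to $E$}
Let $\Lambda\subset U_s$ be Lagrangian. By \eqref{perp} we have $(\Lambda+E_s)^\perp=\Lambda\cap E'_s$, and hence
\begin{equation}\label{dims}
\dim(\Lambda\cap E_s)=\dim(\Lambda\cap E'_s).
\end{equation}
Call $\Lambda$ \emph{good} if $\Lambda\cap R_s=0$ and $\dim(\Lambda\cap E_s)\leq1$. This is an open condition on $\OG(U)$. We claim that for $s\in B_\rho$ the Lagrangians which are not good have codimension at least $\min(4,\rho)$ in the fiber.

Those which meet $R_s$ have codimension at least $(r-1)-(r-\rho-1)=\rho$. Each of the others contains an isotropic plane $A\subset E_s$ with $A\cap R_s=0$. For such a plane the map $E_s/A\to A^\vee$ is onto, so the three equations $q|_A=0$ have independent differentials on $\Gr(2,E_s)$. Hence these planes form a family of dimension at most $2r-7$. The Lagrangians containing one of them have codimension at least $(2r-3)-(2r-7)=4$. This proves the claim.

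Let $\delta$ be the determinant of $p'\colon\Lambda\to U/E$, a section of a line bundle on $\OG(U)$. We claim that \emph{at a good zero of $\delta$, the differential of $\delta$ along the fiber of $\OG(U)\to B$ is non-zero}.

Let $e$ and $e'$ span $\Lambda\cap E_s$ and $\Lambda\cap E'_s$. The kernel of $p'|_\Lambda$ is spanned by $e$, and its cokernel $U_s/(\Lambda+E_s)$ is dual to $\langle e'\rangle$. Hence, up to a non-zero constant, the derivative of $\delta$ in the direction $\alpha\in\bigwedge^2\Lambda^\vee$ is $\alpha(e,e')$. The vectors $e,e'$ are independent by \eqref{perp}, since $\Lambda\cap R_s=0$. The claim follows.

\subsubsection{\bf Step 3. The choice of a general Lagrangian}
Take a moving family $B\times T\supset V\to\OG(U)$ as in Theorem \ref{moving}. Consider the pairs $(s,\tau)$ at which the Lagrangian is undefined or not good. By Step 2 they form a closed set of codimension $\geq\kappa(q)$ in $B\times T$. A general $\tau$ therefore gives a closed set $Z$ of codimension $\geq\kappa(q)$ and a Lagrangian $\Lambda$ on $B\setminus Z$ which is good at every point. Let $\Gamma\subset B\setminus Z$ be the zero scheme of the corresponding section $\delta_\tau$.

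By the second claim of Step 2, $\delta$ locally defines a smooth morphism from $\OG(U)$ to $B\times\mathbb A^1$ near each good zero. As the family is moving, the map $\tau\mapsto(\delta_\tau(s),d_s\delta_\tau)$ is smooth at the corresponding points of $V_s$. So, for a cone $A_s\subset T_s^\vee B$, the conditions
\[
\delta_\tau(s)=0,\qquad d_s\delta_\tau\in A_s
\]
have codimension at least $n+1-\dim A_s$ among the $\tau$ which are good at $s$. We apply this three times, always for general $\tau$.
\begin{itemize}
\item With $A_s=0$ for all $s$, we find that $\Gamma$ is a smooth divisor.
\item With $A_s=T_s^\vee B$, we find that $\Gamma$ misses a given finite set and that $\Gamma\cap D$ has codimension $\geq2$ in $B$.
\item Suppose that $q$ defines a quadric bundle. For $s\in B_{r-c}$ take $A_s=d_sq(R_s)$, which has dimension $\leq c$. Since $\dim B_{r-c}\leq n-c$ by Lemma \ref{strata}, the conditions hold at no point. So for $s\in\Gamma$ the covector $d_s\delta_\tau$ is not proportional to any $d_sq(v)$ with $0\neq v\in R_s$. This says that $Q_\Gamma$ is smooth.
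\end{itemize}

\subsubsection{\bf Step 4. Conclusion: $\Lambda$ is the graph of an elementary transformation}
We work on $B\setminus Z$. Along $\Gamma$ the map $p'|_\Lambda$ has corank one. Its kernel there is a line subbundle $N\subset E|_\Gamma$. It is isotropic because $\Lambda$ is, and regular because $\Lambda$ is good.

Outside $\Gamma$ both $p|_\Lambda$ and $p'|_\Lambda$ are isomorphisms, by \eqref{dims}. Since $\Lambda$ is isotropic, $\Lambda_K$ is the graph of an isometry $E_K\to E'_K$. We use it to identify the two spaces. Then $E^*=E'^*$ outside $\Gamma$, and taking duals gives $E'=E=E_N$ there.

Now localize at a generic point of $\Gamma$. It does not lie in $D$, so $E$ and $E'$ are unimodular and $U=E\oplus E'$. Since $\Lambda$ is saturated, $\Lambda=\{(x,x):x\in E\cap E'\}$. The cokernel of $p'|_\Lambda$ is thus $E'/(E\cap E')$, and it has length one because $\Gamma$ is reduced. For $v\in E'\setminus E$, the element $(tv,tv)$ of $\Lambda$ is congruent to $(tv,0)$ modulo $tU$. So $tv$ spans $N$, and Lemma \ref{kneser} gives $E'=E_N$.

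The vector bundles $E',E_N\subset E_K$ agree at all points of codimension one. Hence they are equal.\qed

\subsection{The proof of Theorem \ref{general}}
Lemma \ref{invariance} shows that (2) implies (1). For the converse we use two standard arguments.

First, \emph{isomorphic cokernel sheaves on a projective variety are isometric}. Identify $\cc$ with $\cc'$. By \eqref{dual}, $\bar\beta'(x,y)=\bar\beta(ax,y)$ for an automorphism $a$ of $\cc$, which is self-adjoint since both pairings are symmetric. The algebra $\kk[a]$ is finite-dimensional, so $a$ has a square root in it. This square root is self-adjoint, and it is an isometry from $\bar\beta'$ to $\bar\beta$. Theorem \ref{technical} and Lemma \ref{strata} now show that (1) implies (2).

Second, let $B$ be stably rational and let $\cc\simeq\cc'$. Construct $U$ as in Step 0. By Witt cancellation it suffices to show that $U_K$ is hyperbolic. For $\PP^n$ this also follows from \cite{Ku1}; we use the argument of Harder's theorem on forms over the line.

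There are dense open sets $B_1\subset B$ and $A\subset\mathbb A^l$, and morphisms $B_1\xrightarrow{i}A\to B$ whose composite is the inclusion. Choose $o\in B_1(\kk)$, and let $\eta\in B_1(K)$ be the generic point. As $B$ is projective, the line through $i(o)$ and $i(\eta)$ gives a morphism $\PP^1_K\to B$ which takes two $K$-points to $o$ and $\eta$.

Write the pullbacks of $U$ and $L$ as $\bigoplus\oo(a_i)$ and $\oo(m)$. The sum $P$ of the terms with $2a_i>m$ is isotropic. By self-duality, $P^\perp/P$ is the sum of the terms with $2a_i=m$, so the form on it is constant. Hence the fibers at $o$ and $\eta$ are Witt equivalent up to a scalar. The first has even dimension and is defined over $\kk$, so it is hyperbolic. Therefore so is $U_K$.\qed

\subsection{The proof of Theorem \ref{main}}\label{proofmain}
The ``if'' statements follow from Lemma \ref{invariance}. Conversely, twist $q'$ so that $\cc'\simeq\cc$. By \eqref{dual} we get $\cc\simeq\cc\otimes L'\otimes L^{-1}$. The support of $\cc$ has dimension $n-1\geq1$, so its Hilbert polynomial is not constant. Hence $L'\simeq L$.

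By the preceding proof, the cokernel sheaves are isometric and $q_K\simeq q'_K$. Theorem \ref{technical} applies with $\kappa(q)=4$, which proves (2). For $n\leq3$ the set $Z$ is empty, and (1) follows from the last assertions of Theorem \ref{technical} and from Proposition \ref{flop}.\qed

\begin{rem}
Over $\PP^2$ the equivalence in Theorem \ref{main}(1) only needs $\kappa(q)\geq3$. So it also holds for conic bundles. It even holds for flat families with singular total space, provided that only finitely many fibers are double hyperplanes. If a whole curve of fibers are double hyperplanes, no regular section over a curve exists.
\end{rem}

\begin{rem}\label{converse}
Isomorphic generic fibers do not force equal cokernels. Let $f_0,f_1,f_2$ be ternary forms of odd degree $d$ such that $f=f_1^2-f_0f_2$ defines a smooth curve. The forms
\[
f_0x^2+2f_1xy+f_2y^2+zw\qquad\text{and}\qquad x^2-fy^2+zw
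\]
are similar over $\kk(\PP^2)$. They have values in $\oo(d)$ and $\oo$ respectively, whereas a non-zero cokernel determines the parity of $L$ by \S\ref{proofmain}.
\end{rem}

\section{Application to bundles over the plane -- Proof of Corollary \ref{class}}

Injectivity is Theorem \ref{main}. It remains to determine which sheaves occur.

Write $q=q_1\perp q_2$ near a point, as in Lemma \ref{strata}. If $Q$ is smooth, the corank is at most $2$. Over a point of corank one, $Q$ is smooth exactly when $\det q=0$ is smooth. Over a point of corank two, $Q$ is smooth exactly when the linear part of $q_2$ is a pencil of binary quadrics without base points. This means that $\det q=0$ has a node.

A torsion-free sheaf of rank one at a node is either free or a direct image from the normalization. Thus a form of rank $\geq3$ defines a quadric bundle if and only if $D$ is nodal and $\cc=\nu_*\mm$, for a line bundle $\mm$ on the normalization $\nu\colon\widetilde D\to D$. For $L=\oo(m-3)$, Grothendieck duality turns \eqref{dual} into $\mm^2\simeq\omega_{\widetilde D}(m)$. Moreover $\deg D\equiv r(m-3)\pmod 2$, so $\deg D$ is even when $r=4$.

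Conversely, let $(D,\mm)$ be given, and put $\cc=\nu_*\mm$ and $L=\oo(m-3)$. We get an isomorphism \eqref{dual}. The corresponding pairing is symmetric, since $\cc$ is generically cyclic.

We first find a form of some rank with this cokernel sheaf, by the argument of \cite[Theorem B]{Be}. The module $\bigoplus_jH^0(\cc(j))$ is Cohen--Macaulay, so it has a minimal free resolution of length one. This gives $\cc=F_0/F_1$ with $F_0,F_1$ split. Lift \eqref{dual} to a map $F_0\to F_1^\vee\otimes L$, view it as a pairing $F_0\times F_0\to L_K$, and average it with its transpose. The result is a symmetric lift of \eqref{dual}. It is an isomorphism by minimality. So it defines a form on $E=F_1$ with cokernel sheaf $\cc$.

If $m-3$ is odd, the rank of $E$ is even. Otherwise we can make it even by adding a unimodular form of rank one. Adding a hyperbolic plane if necessary, we may assume that the rank is at least $4$.

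It now suffices to lower the rank by $2$ whenever it is at least $6$. By the Tsen--Lang theorem, $Q\to\PP^2$ then has a rational section. It is defined outside a finite set, and it avoids the singular points of the fibers because $Q$ is smooth. Let $P\subset E$ be the corresponding line subbundle. The quadric reduction $P^\perp/P$ extends to a vector bundle with an $L$-valued form on $\PP^2$. Its cokernel sheaf $\cc_1$ is isometric to $\cc$ outside the finite set \cite[\S2.1]{Ku1}.

We may thus regard $\cc_1$ as a sheaf of rational sections of $\mm$, self-dual for the multiplication with values in $\omega_D(m)$. Suppose that it is free at a node, with generator $\sigma$. Then $\sigma^2$ generates $\omega_D(m)$, so it has simple poles as a section of $\omega_{\widetilde D}(m)=\mm^2$. This is impossible for a square. Hence $\cc_1=\nu_*\mm(\Delta)$ for a divisor $\Delta$ on $\widetilde D$. Self-duality gives the equality of divisors $\Delta=-\Delta$, so $\cc_1=\cc$.\qed

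\section{Bases of dimension four -- Proof of Proposition \ref{sharp}}

Let $B$ be $\PP^4$ or the quadric $\Gr(2,4)$, with hyperplane class $h$. We consider $\oo$-valued forms. Since $\operatorname{Pic}B$ has no torsion, $E$ is then determined by the quadric bundle. A non-empty smooth divisor $\Gamma\in|\gamma h|$ is a complete intersection threefold, so $N=\oo_\Gamma(b)$ by the Grothendieck--Lefschetz theorem. With $a=b+\gamma$, the sequences \eqref{two} give
\begin{equation}\label{chern}
\ch(E_N)-\ch(E)=(1-e^{-\gamma h})(e^{ah}-e^{-bh})=(a^2-b^2)h^2+\tfrac1{12}(a^4-b^4)h^4 .
\end{equation}
Let $\langle f\rangle$ be the form on $\oo(-d)$ given by the equation of a smooth hypersurface of degree $2d>0$. Its sums with unimodular forms of rank $\geq2$ define quadric bundles, all with the same cokernel sheaf.

On $\PP^n$, $n\geq4$, add to $\langle f\rangle$ the hyperbolic forms on $\oo^4$ and on $\oo(1)^2\oplus\oo(-1)^2$. Suppose that the two sums are related by an elementary transformation outside codimension $5$. Restrict \eqref{two} to a general $\PP^4$. Then \eqref{chern} gives $a^2-b^2=2$, which is impossible modulo $4$.

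For quadric surface bundles, let $\mathcal V$ be a vector bundle of rank two on $B$. Equip the bundle $\mathcal End^0(\mathcal V)$ of traceless endomorphisms with the determinant, and set
\[
E=\mathcal End^0(\oo^2)\perp\langle f\rangle,\qquad E'=\mathcal End^0(\mathcal V)\perp\langle f\rangle .
\]
These forms satisfy Theorem \ref{general}(1), and
\[
\ch(E')-\ch(E)=\theta+\tfrac1{12}\theta^2,\qquad\theta=c_1(\mathcal V)^2-4c_2(\mathcal V).
\]

On $\PP^4_{\mathbb C}$ take the Horrocks--Mumford bundle \cite{HM}, with $c_1=5h$ and $c_2=10h^2$. Then \eqref{chern} would give $a^2-b^2=-15$ and $a^4-b^4=225$, hence $a^2+b^2=-15$. This contradiction completes the proof of (1).

On $\Gr(2,4)$ take the tautological bundle. Its second Chern class is not proportional to $h^2$, so neither is $\theta$. By \eqref{chern}, a chain of elementary transformations changes $\ch_2$ by a multiple of $h^2$. This proves (2).\qed

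\begin{thebibliography}{BKK}

\bibitem[AdJ]{AdJ} M.~Artin, A.~J.~de Jong, \emph{Stable orders over surfaces}, manuscript, 2004.

\bibitem[AM]{AM} M.~Artin, D.~Mumford, \emph{Some elementary examples of unirational varieties which are not rational}, Proc. London Math. Soc. 25 (1972).

\bibitem[Ba]{Ba} P.~Balmer, \emph{Triangular Witt groups}, Part I, K-Theory 19 (2000); Part II, Math. Z. 236 (2001).

\bibitem[BW]{BW} P.~Balmer, C.~Walter, \emph{A Gersten--Witt spectral sequence for regular schemes}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002).

\bibitem[Be]{Be} A.~Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. 48 (2000).

\bibitem[BKK]{BKK} G.~Bini, G.~Kapustka, M.~Kapustka, \emph{Symmetric locally free resolutions and rationality problems}, arXiv preprint, 2020.

\bibitem[HPT]{HPT} B.~Hassett, A.~Pirutka, Yu.~Tschinkel, \emph{Stable rationality of quadric surface bundles over surfaces}, Acta Math. 220 (2018).

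\bibitem[HM]{HM} G.~Horrocks, D.~Mumford, \emph{A rank 2 vector bundle on $\PP^4$ with 15,000 symmetries}, Topology 12 (1973).

\bibitem[Kn]{Kn} M.~Kneser, \emph{Klassenzahlen definiter quadratischer Formen}, Arch. Math. 8 (1957).

\bibitem[Ku1]{Ku1} A.~Kuznetsov, \emph{Quadric bundles and hyperbolic equivalence}, Geom. Topol. 28 (2024); arXiv:2108.01546.

\bibitem[Ku2]{Ku2} A.~Kuznetsov, \emph{Spinor modifications of conic bundles and derived categories of 1-nodal Fano threefolds}, arXiv:2502.02082.

\bibitem[Ma]{Ma} M.~Maruyama, \emph{On a family of algebraic vector bundles}, in: Number theory, algebraic geometry and commutative algebra, Kinokuniya, Tokyo, 1973.

\bibitem[Ni]{Ni} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).

\end{thebibliography}
\end{document}
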